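\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\P{{\mathbf P}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\def\wa{\widetilde{\alpha}}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A converse to Lichtin's estimate]{A converse to Lichtin's estimate and upper bounds for the minimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

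\begin{abstract}
A log resolution of a regular function $f$ gives a lower bound for its minimal exponent. We prove bounds in the opposite direction. If $E$ is a Rees divisor of an ideal $\fb$, then the minimal exponent is at most $(k_E+1)/\ord_E(f)$ as soon as $f$ vanishes along $E$ to higher order than $\fb$. When the two orders agree and $E$ lies over a singular point, the inequality can fail only if the image of $E$ in the blow-up of $\fb$ is dual defective. This gives criteria for a log resolution to compute the minimal exponent. We also show that, for very general members of a linear system, non-defective divisors produce roots of $b$-functions of the form allowed by the estimates of Lichtin and of Dirks and Musta\c{t}\u{a}.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, irreducible, affine complex variety of dimension $n\geq 2$, and let $f\in\cO_X(X)$ be nonzero and not invertible, with divisor $D$. The \emph{Bernstein-Sato polynomial} $b_f(s)$ is the monic generator of the ideal of polynomials $b(s)$ for which
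$$b(s)f^s\in\cD_X[s]\cdot f^{s+1}.$$
Its roots are negative rational numbers \cite{Kashiwara}, and $-1$ is one of them. The largest root of $b_f(s)/(s+1)$ is written $-\wa(f)$, and $\wa(f)$ is Saito's \emph{minimal exponent} \cite{Saito}. It is infinite when $D$ is smooth, and it refines the log canonical threshold, which equals $\min\{\wa(f),1\}$. We write $\wa_x(f)$ for the local version at a point $x\in D$.

Let $\pi\colon Y\to X$ be a projective log resolution of $(X,D)$ that is an isomorphism over $X\smallsetminus D$, with $\pi^*D=\sum_ia_iE_i$ and $K_{Y/X}=\sum_ik_iE_i$. Lichtin \cite{Lichtin} showed that the roots of $b_f(s)$ lie among the numbers $-\frac{k_i+1+\ell}{a_i}$, with $\ell\in\Z_{\geq 0}$. When $D$ is reduced and its strict transform $\widetilde D$ is smooth, Musta\c{t}\u{a} and Popa proved in \cite[Corollary~D]{MP} that
\begin{equation}\label{eq_MP}
\wa(f)\geq\min_{E_i\ \text{exceptional}}\frac{k_i+1}{a_i}.
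\end{equation}
Dirks and Musta\c{t}\u{a} \cite{DM} gave an elementary proof of (\ref{eq_MP}) by extending Lichtin's estimate to the $b$-functions of the elements $g\partial_t^mf^s$, whose definition we recall in Section~2.

Unlike in the case of the log canonical threshold, the right-hand side of (\ref{eq_MP}) depends on the resolution, and the inequality can be strict. Chen, Dirks, and Musta\c{t}\u{a} ask in \cite[Remark~10.19]{CDM-V} whether it is always an equality for some resolution. The underlying problem is to decide which divisors $E$ over $X$ satisfy
\begin{equation}\label{eq_main}
\wa_x(f)\leq\frac{k_E+1}{\ord_E(f)}\quad\text{for all $x$ in the center of $E$}.
\end{equation}
As explained in \cite{Mustata}, few upper bounds for $\wa_x(f)$ are available when $\wa_x(f)>1$. At a singular point, (\ref{eq_main}) holds for the exceptional divisor of the blow-up \cite[Theorem~E(3)]{MP} and of any weighted blow-up \cite[Proposition~2.1]{CDM-cones}. It is also shown in \cite{Mustata} that $\wa_x(f)\leq\lct_x(\fa)$ if $f\in\fm_x\fa$, with $\fa\subseteq\fm_x$. In another direction, Chen and Musta\c{t}\u{a} \cite{CM} give a cohomological description of the minimal exponent on a log resolution.

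Our main result establishes (\ref{eq_main}) for divisors that need not be monomial in any system of coordinates. A \emph{Rees divisor} of a nonzero ideal $\fb$ is an irreducible component $E$ of the inverse image of the zero locus of $\fb$ in the normalized blow-up of $\fb$. A choice of generators embeds the blow-up of $\fb$ in some $X\times\P^N$. If the center of $E$ is a point, then $E$ maps onto an $(n-1)$-dimensional projective variety $Z_E\subseteq\P^N$. Recall that a projective variety is \emph{dual defective} if its dual variety is not a hypersurface. Such a variety is covered by lines.

\begin{thm}\label{thm_main}
Let $E$ be a Rees divisor of a product of nonzero ideals $\fb=\fb_1\cdots\fb_c$, with $c\geq 1$. The inequality \emph{(\ref{eq_main})} holds in each of the following cases:
\begin{enumerate}
\item[i)] $\ord_E(f)>\ord_E(\fb_j)$ for every $j$.
\item[ii)] $\ord_E(f)=\ord_E(\fb)$, the center of $E$ is a point at which $f$ has multiplicity at least $2$, and $Z_E$ is not dual defective.
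\end{enumerate}
\end{thm}

There is no genericity assumption on $f$, and its singularities need not be isolated. Part i) is a case of a more general criterion involving the graded ring of $\ord_E$ (Theorem~\ref{thm_initial}). The inequality in i) must be strict, and the condition on $Z_E$ in ii) cannot be dropped (Example~\ref{eg_cone}). Together with (\ref{eq_MP}), the theorem gives exact formulas. We denote by $J_f$ the ideal generated by the first order derivatives of $f$.

\begin{cor}\label{cor_resolution}
Suppose that $D$ is reduced and $\widetilde D$ is smooth. If some exceptional divisor attaining the minimum in \emph{(\ref{eq_MP})} satisfies one of the conditions in Theorem~\ref{thm_main}, then
$$\wa(f)=\min_{E_i\ \text{\rm exceptional}}\frac{k_i+1}{a_i}.$$
In particular, this formula holds in each of the following cases:
\begin{enumerate}
\item[i)] $\pi$ is the normalized blow-up of a product of ideals that contain $J_f$.
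\item[ii)] $\widetilde D$ is $\pi$-very ample, and the minimum is attained by a divisor that lies over a singular point of $D$ and is not covered by curves $C$ with $\widetilde D\cdot C=1$.
\end{enumerate}
\end{cor}

We do not prove that every hypersurface has a resolution to which the corollary applies, so the question in \cite{CDM-V} is not settled here in general.

The same method gives a converse to the estimates in \cite{Lichtin} and \cite{DM}, for roots that need not be the largest ones. Let $E$ be a divisor over $X$ whose center is a point, let $a\geq 1$, and let $V\subseteq\cO_X(X)$ be a finite-dimensional space of functions of order $\geq a$ along $E$. Dividing by the $a$-th power of a local equation of $E$ and restricting to $E$, we obtain a linear system on $E$. We say that $V$ is \emph{non-defective along $E$} if this system is nonempty and maps $E$ onto a dense subset of an $(n-1)$-dimensional projective variety that is not dual defective.

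\begin{thm}\label{thm_roots}
Suppose that $V$ is non-defective along $E$. Let $g\in\cO_X(X)$ be nonzero, let $\ell<a$ be the order along $E$ of some regular function (for example, $\ell=0$), and put
$$\gamma=\frac{k_E+1+\ord_E(g)+\ell}{a}.$$
If $\gamma\notin\frac{n+1}{2}+\Z_{\geq 0}$, then for very general $f\in V$ and all $m\geq 0$, the number $m-\gamma$ is a root of $b_{g\partial_t^mf^s}(s)$.
\end{thm}

Some restriction on $\gamma$ is necessary: a nondegenerate quadratic form has $b$-function $(s+1)(s+\frac n2)$, which does not vanish at $-\frac{n+1}{2}$.

\begin{cor}\label{cor_powers}
Let $\fb$ be an ideal whose zero locus is a point, let $j\geq 2$, and let $f$ be a very general homogeneous polynomial of degree $j$ in a set of generators of $\fb$. For every Rees divisor $E$ of $\fb$ such that $\gamma=\frac{k_E+1}{j\cdot\ord_E(\fb)}$ does not lie in $\frac{n+1}{2}+\Z_{\geq 0}$, we have $b_f(-\gamma)=0$.
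\end{cor}

The closest earlier result of this kind that we know is due to Budur and van der Veer \cite{BV}, who work with high powers of an ample linear system on a resolution, under a non-resonance condition. Roots coming from the log canonical modification, or from poles of high order of the motivic zeta function, are constructed in \cite{BSZ} and \cite{Esterov}.

We detect roots as poles of an integral, using integration by parts. This idea goes back to Bernstein \cite{Bernstein} and Malgrange \cite{Malgrange}; see also \cite{Loeser}, \cite[Theorem~10.6]{Kollar}, and \cite{DM}. The usual difficulty is to show that the relevant residue, which is a divergent integral, is nonzero. We do this only for functions close to one whose leading coefficient along $E$ has a node, for which the residue is approximated by a Beta integral. The semicontinuity theorem of \cite{MP} then carries the resulting bound to all functions with at least the same order along $E$. For Theorem~\ref{thm_main}i), we create a node by means of Lagrange multipliers. These are high powers of new variables, so that their contribution to the discrepancy disappears in the limit.

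Section~2 contains preliminary material. The main computation and the proof of Theorem~\ref{thm_main} are in Section~3. We apply the theorem to log resolutions in Section~4, and we prove Theorem~\ref{thm_roots} and its corollary in Section~5.

\section{Local $b$-functions and charts}

We use the notation of \cite{DM}. On $\cO_X[1/f,s]f^s$, the operator $t$ replaces $s$ by $s+1$, and $\partial_t=-st^{-1}$. For a section $u$, we write $b_u(s)$ for the monic generator of the ideal of those $b(s)$ for which there is a relation
\begin{equation}\label{eq_functional}
b(s)u=\sum_{j=1}^{M}P_j(s)\,t^ju,\quad\text{with}\quad P_j(s)\in\cD_X[s].
\end{equation}
We have $b_{f^s}=b_f$. For $u=g\partial_t^mf^s$ and $j\geq 0$, the definitions give
\begin{equation}\label{eq_tju}
t^ju=(-1)^m\frac{\Gamma(s+j+1)}{\Gamma(s+j-m+1)}\,gf^{s+j-m}.
\end{equation}

When we restrict $u$ to smaller and smaller Zariski neighborhoods of a point $x$, its $b$-function stabilizes to a divisor $b_{u,x}(s)$ of $b_u(s)$. If $f(x)=0$, then $-\wa_x(f)$ is the largest root of $b_{f,x}(s)/(s+1)$.

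\begin{rmk}\label{rmk_basic}
The following are immediate from the definitions. We have $\wa(f)\leq\wa_x(f)$. For every $\lambda$, the set of $x\in D$ with $\wa_x(f)\leq\lambda$ is closed. Finally, if $f'$ is the pull-back of $f$ to $X\times\A^r$, then $b_{f',(x,0)}$ divides $b_{f,x}$, hence $\wa_x(f)\leq\wa_{(x,0)}(f')$.
\end{rmk}

We will need two further properties of the minimal exponent. They are special cases of \cite[Theorem~E(2) and (3)]{MP}.

\begin{thm}[Musta\c{t}\u{a}-Popa]\label{thm_MP}
For every $x\in X$, the following hold:
\begin{enumerate}
\item[i)] If $V$ is a finite-dimensional space of regular functions vanishing at $x$, then for every $\lambda$, the set $\{f\in V\smallsetminus\{0\}\mid\wa_x(f)>\lambda\}$ is Zariski open.
\item[ii)] If $f$ has multiplicity $d\geq 2$ at $x$, then $\wa_x(f)\leq n/d$.
\end{enumerate}
\end{thm}

Our arguments use only a small analytic piece of a birational model, so we isolate the relevant data. Fix algebraic coordinates $x_1,\ldots,x_n$ near $x$, and put $dx=dx_1\wedge\ldots\wedge dx_n$. A \emph{chart over $x$} is a holomorphic map $\Phi$ to $X$ from a neighborhood of the origin in $\C\times\C^{n-1}$, with coordinates $(r,z)$, such that
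$$\Phi(0,z)=x\ \text{ for all } z,\qquad\Phi^*(dx)=r^{\nu-1}J(r,z)\,dr\wedge dz,$$
where $J$ vanishes nowhere. We call the integer $\nu$ the \emph{log discrepancy} of $\Phi$. The \emph{order} $\ord_\Phi(h)$ of a regular function $h$ is the exponent of the largest power of $r$ that divides $h\circ\Phi$. For $a\leq\ord_\Phi(h)$, we put
$$h^{[a]}(z)=\big(r^{-a}\cdot h\circ\Phi\big)(0,z).$$
A space $V$ of regular functions of order $\geq a$ is \emph{nodal of order $a$} with respect to $\Phi$ if it contains $f_0$ and $f_1$ such that $f_0^{[a]}$ has a nondegenerate critical point at $0$, with critical value $0$, while $f_1^{[a]}(0)\neq 0$.

\begin{lem}\label{lem_chart}
Let $E$ be a prime divisor on a smooth variety $Y$, contracted to $x$ by a birational morphism $\pi\colon Y\to X$. For general $y\in E$, the expression of $\pi$ in analytic coordinates $(r,z)$ centered at $y$, with $E=\{r=0\}$, is a chart $\Phi$ over $x$. Its log discrepancy is $k_E+1$, and $\ord_\Phi=\ord_E$. If a space $V$ of functions of order $\geq a$ is non-defective along $E$, then it is nodal of order $a$ with respect to $\Phi$.
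\end{lem}

\begin{proof}
The first assertions hold whenever $y$ is a smooth point of $E$ that lies on no other component of $K_{Y/X}$. A general $y$ is not a base point of the linear system induced by $V$, which gives $f_1$. The map defined by this system identifies an analytic neighborhood of $y$ in $E$ with a neighborhood of a general point of the image $Z$. By the Hessian criterion for the dimension of the dual variety (see \cite[Chapter~1, \S5]{GKZ}), $Z$ is not dual defective if and only if some hyperplane section of $Z$ has a nondegenerate double point at a general point of $Z$. This gives $f_0$.
\end{proof}

We end with the analytic input. For $\omega\in\R^{n-1}$ and ${\rm Re}(s)>0$, put
$$R_s(\omega)=\frac{(1-|\omega|^2)_+^s}{\Gamma(s+1)},$$
where $y_+=\max\{y,0\}$. The family $y_+^s/\Gamma(s+1)$ extends to an entire family of distributions on $\R$, and $1-|\omega|^2$ is a submersion near the unit sphere. Therefore $R_s$ extends to an entire family of distributions supported in the closed unit ball. Passing to polar coordinates and using the Beta integral, we get
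\begin{equation}\label{eq_beta}
\langle R_s,1\rangle=\frac{\pi^{(n-1)/2}}{\Gamma\big(s+\frac{n+1}{2}\big)}.
\end{equation}

\begin{lem}\label{lem_Mellin}
Let $A(\rho,\omega)$ be a ${\mathcal C}^\infty$ function on $[0,\infty)\times\{|\omega|<2\}$ that vanishes for large $\rho$. The integral
$$I(\zeta,s)=\int_0^\infty\rho^{\zeta-1}\big\langle R_s,A(\rho,\cdot)\big\rangle\,d\rho$$
is holomorphic for ${\rm Re}(\zeta)>0$ and $s\in\C$. Moreover, $I(\zeta,s)-\zeta^{-1}\langle R_s,A(0,\cdot)\rangle$ extends holomorphically to ${\rm Re}(\zeta)>-1$.
\end{lem}

\begin{proof}
The function $B(\rho,s)=\langle R_s,A(\rho,\cdot)\rangle$ is ${\mathcal C}^\infty$, entire in $s$, and zero for large $\rho$. Both assertions follow from
$$I(\zeta,s)=\frac{B(0,s)}{\zeta}+\int_0^1\rho^{\zeta-1}\big(B(\rho,s)-B(0,s)\big)d\rho+\int_1^\infty\rho^{\zeta-1}B(\rho,s)\,d\rho.\qedhere$$
\end{proof}

\section{Proof of the main theorem}

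All our results rest on the following proposition.

\begin{prop}\label{prop_key}
Let $\Phi$ be a chart over $x$, of log discrepancy $\nu$, and let $V\subseteq\cO_X(X)$ be a finite-dimensional space that is nodal of order $a\geq 1$ with respect to $\Phi$. Let $g$ and $h$ be regular functions of orders $b$ and $\ell$, with $\ell<a$ and $g^{[b]}(0)\,h^{[\ell]}(0)\neq 0$. Suppose that
$$\gamma:=\frac{\nu+b+\ell}{a}\notin\frac{n+1}{2}+\Z_{\geq 0}.$$
Then there is a nonempty subset $\Omega\subseteq V\smallsetminus\{0\}$, open in the classical topology, such that for all $f\in\Omega$ and $m\geq 0$, the number $m-\gamma$ is a root of $b_{g\partial_t^mf^s,x}(s)$. If $m-\gamma=-1$, then this root has multiplicity at least $2$.
\end{prop}

\begin{proof}
Let $f_0,f_1\in V$ be as in the definition of a nodal space.

\smallskip
\noindent\emph{Step 1: a normal form.}
For $f\in V$, write $f\circ\Phi=r^aF(f,r,z)$, with $F$ holomorphic in all its arguments. We apply the holomorphic Morse lemma in the variable $z$, with parameters $(f,r)$ near $(f_0,0)$. It gives $\delta>0$ and coordinates $w=(w_1,\ldots,w_{n-1})$ replacing $z$, defined for $\|w\|<\delta$ and depending holomorphically on $(f,r)$, such that
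$$F=c(f,r)-\sum_iw_i^2$$
for a holomorphic function $c$. We have $c(f_0,0)=0$. The derivative of the critical value $c(f_0+\epsilon f_1,0)$ at $\epsilon=0$ is $f_1^{[a]}(0)\neq 0$, hence $c(\cdot,0)$ is not identically zero near $f_0$. In the new coordinates, we have
$$\Phi^*(gh\,dx)=r^{a\gamma-1}K(f,r,w)\,dr\wedge dw,$$
where $K$ is holomorphic and $K(f_0,0,0)\neq 0$.

Consider $f$ near $f_0$ such that $c_0=c(f,0)$ satisfies $0<3|c_0|^{1/2}<\delta$. For small $r$, choose branches of $c(f,r)^{1/a}$ and $c(f,r)^{1/2}$, and put
$$\rho=r\,c(f,r)^{1/a},\qquad\omega=w\,c(f,r)^{-1/2}.$$
For some $\rho_0>0$ depending on $f$, these are holomorphic coordinates on the set $\{|\rho|<\rho_0,\ \|\omega\|<2\}$. From now on we omit $\Phi$ from the notation. On this set, $g/\rho^b$ is holomorphic, $dx$ is an invertible multiple of $\rho^{\nu-1}d\rho\wedge d\omega$, and
\begin{equation}\label{eq_normal_form}
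f=\rho^a\Big(1-\sum_i\omega_i^2\Big),\qquad gh\,dx=\rho^{a\gamma-1}L(\rho,\omega)\,d\rho\wedge d\omega,
\end{equation}
with $L$ holomorphic. Since $r$ is a function of $\rho$ alone, $L(0,\omega)$ is a nonzero constant times $K(f,0,c_0^{1/2}\omega)$.

As $f$ tends to $f_0$, the function $K(f,0,c_0^{1/2}\omega)$ converges, with all its derivatives in $\omega$, to the nonzero constant $K(f_0,0,0)$. By (\ref{eq_beta}) and the hypothesis on $\gamma$, we have $\langle R_{-\gamma},1\rangle\neq 0$. It follows that
\begin{equation}\label{eq_nonzero}
\big\langle R_{-\gamma},L(0,\cdot)\big\rangle\neq 0
\end{equation}
for all $f$ in a small enough open neighborhood of $f_0$ such that $c(f,0)\neq 0$. Let $\Omega$ be the set of these $f$.

\smallskip
\noindent\emph{Step 2: restriction to real points.}
Fix $f\in\Omega$ and $m\geq 0$, and let $u=g\partial_t^mf^s$. On some coordinate neighborhood $U$ of $x$, the polynomial $b_{u,x}(s)$ satisfies a relation of the form (\ref{eq_functional}). Since $\Phi$ contracts $\{r=0\}$ to $x$, we may decrease $\rho_0$ so that our coordinate domain is mapped into $U$.

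For $\rho\neq 0$ the map $\Phi$ is a local isomorphism. The vector fields $\partial_{x_i}$ therefore lift to holomorphic vector fields in $(\rho,\omega)$, with poles of finite order along $\rho=0$, and these lifts preserve $dx$. We restrict them, as vector fields with complex coefficients, to the real manifold
$$S=\{(\rho,\omega)\in\R\times\R^{n-1}\mid 0<\rho<\rho_0,\ |\omega|<2\}.$$
On $S$ the function $f$ is real, and we put
$$T_s=\frac{f_+^s}{\Gamma(s+1)}=\rho^{as}R_s(\omega).$$
Dividing (\ref{eq_functional}) by $(-1)^m\Gamma(s+1)$ and using (\ref{eq_tju}), we obtain
\begin{equation}\label{eq_real}
b_{u,x}(s)\,gT_{s-m}=\sum_{j=1}^M(s+1)\cdots(s+j)\,P_j(s)\big(gT_{s+j-m}\big)
\end{equation}
on the part of $S$ where $f>0$. Both sides vanish where $f<0$. For ${\rm Re}(s)\gg 0$ they are continuous, so that (\ref{eq_real}) holds on all of $S$.

\smallskip
\noindent\emph{Step 3: integration by parts.}
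Choose a ${\mathcal C}^\infty$ function $\chi(\rho)$ with compact support in $[0,\rho_0)$, equal to $1$ near $0$. We multiply (\ref{eq_real}) by $\chi h\,dx$ and integrate over $S$, for ${\rm Re}(s)\gg 0$. By (\ref{eq_normal_form}), the left-hand side gives $b_{u,x}(s)I_0(s)$, where
$$I_0(s)=\int_0^\infty\rho^{a(s-m+\gamma)-1}\big\langle R_{s-m},\chi(\rho)L(\rho,\cdot)\big\rangle\,d\rho.$$
By Lemma~\ref{lem_Mellin} and (\ref{eq_nonzero}), this extends meromorphically to the half-plane
$$H=\big\{s\mid{\rm Re}(s)>m-\gamma-\tfrac1a\big\},$$
with a pole of order exactly $1$ at $m-\gamma$.

On the right-hand side we move each $P_j(s)$ onto $\chi h$. There are no boundary terms: $T_{s+j-m}$ vanishes for $|\omega|\geq 1$, it vanishes to high order along $\rho=0$, and $\chi$ vanishes near $\rho_0$. Let $P_j^*(s)$ be the adjoint with respect to $dx$. Where $\chi$ is identically $1$, the function $P_j^*(s)(\chi h)$ is the pull-back of $P_j^*(s)h\in\cO_X(U)[s]$. Hence $P_j^*(s)(\chi h)$ is a polynomial in $s$ whose coefficients are ${\mathcal C}^\infty$ up to $\rho=0$. It follows that the $j$-th term gives $(s+1)\cdots(s+j)I_j(s)$, where
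$$I_j(s)=\int_0^\infty\rho^{a(s+j-m)+\nu+b-1}\big\langle R_{s+j-m},A_j(s,\rho,\cdot)\big\rangle\,d\rho$$
and $A_j$ is a polynomial in $s$ with coefficients as in Lemma~\ref{lem_Mellin}. For $s\in H$, the real part of $a(s+j-m)+\nu+b$ is greater than $aj-\ell-1\geq 0$. Therefore $I_j$ is holomorphic on $H$ for all $j\geq 1$.

We conclude that $b_{u,x}(s)I_0(s)$ is the product of $s+1$ with a holomorphic function on $H$. Since $I_0$ has a pole at $m-\gamma$, both assertions follow.
\end{proof}

For the minimal exponent, we can now remove all genericity.

\begin{cor}\label{cor_key}
Let $\Phi$ be a chart over $x$, of log discrepancy $\nu$, and suppose that some subspace of $\cO_X(X)$ is nodal of order $a\geq 1$ with respect to $\Phi$. If $\frac{\nu}{a}\notin\frac{n+1}{2}+\Z_{\geq 0}$, then $\wa_x(f)\leq\frac{\nu}{a}$ for every nonzero $f\in\cO_X(X)$ with $\ord_\Phi(f)\geq a$.
\end{cor}

\begin{proof}
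Let $V$ be spanned by $f$ and by $f_0$, $f_1$ as in the definition of a nodal space. All its elements vanish at $x$. We apply Proposition~\ref{prop_key} with $g=h=1$ and $m=0$. For every $f'\in\Omega$, the number $-\frac{\nu}{a}$ is a root of $b_{f',x}(s)/(s+1)$, hence $\wa_x(f')\leq\frac{\nu}{a}$. The set of nonzero $f'\in V$ with $\wa_x(f')>\frac{\nu}{a}$ is Zariski open by Theorem~\ref{thm_MP}i), and it misses the Zariski dense set $\Omega$. It is therefore empty.
\end{proof}

We turn to the general form of Theorem~\ref{thm_main}i). Let $E$ be a prime divisor on a smooth variety $Y$, with a birational morphism $\pi\colon Y\to X$, and let $C\subseteq X$ be its center. The \emph{initial form} of a regular function $p$ of order $d$ along $E$ is its class in the degree $d$ part of the associated graded ring of $\ord_E$. If $z$ is a local equation of $E$, we can identify this class with the function $(p/z^d)\vert_E\cdot z^d$ on the normal bundle of $E$. The degree $0$ part of the graded ring is the coordinate ring of $C$.

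\begin{thm}\label{thm_initial}
Let $a=\ord_E(f)>0$. If there are $n$ regular functions of order $<a$ along $E$ whose initial forms are algebraically independent over $\C$, then
$$\wa_x(f)\leq\frac{k_E+1}{a}\quad\text{for all}\quad x\in C.$$
\end{thm}

\begin{proof}
Let $p_1,\ldots,p_n$ be such functions, of orders $d_1,\ldots,d_n$, and let $e=\dim(C)$. By the exchange property for transcendence bases, we may assume that $p_1,\ldots,p_e$ restrict to a transcendence basis of the function field of $C$. We then have $d_i=0$ for $i\leq e$ and $0<d_i<a$ for $i>e$.

By Remark~\ref{rmk_basic}, it is enough to treat $x=\pi(y)$, with $y\in E$ general. We may thus assume that $y$ is a smooth point of $E$ lying on no other component of $K_{Y/X}$, and that $p_1,\ldots,p_e$ are local coordinates on $C$ at $x$. We may also assume that the initial forms of the $p_i$ have linearly independent differentials at the nonzero normal vectors at $y$. After subtracting constants, we have $p_i(x)=0$ for $i\leq e$. Choose analytic coordinates $z_1,\ldots,z_n$ on $Y$, centered at $y$, such that $z_i=p_i\circ\pi$ for $i\leq e$ and $E=\{z_n=0\}$.

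Fix an integer $q\geq 2$. For $(r,z)$ near the origin of $\C\times\C^n$, define
$$\Psi(r,z)=\pi\big(rz_1,\ldots,rz_e,\,z_{e+1},\ldots,z_{n-1},\,r^q(1+z_n)\big).$$
The point $\Psi(0,z)$ lies on $C$, close to $x$, and $p_1,\ldots,p_e$ vanish there. Hence $\Psi(0,z)=x$. The Jacobian determinant of $\Psi$ with respect to $z$ is an invertible multiple of $r^{q(k_E+1)+e}$, and $f\circ\Psi$ is divisible by $r^{qa}$.

Put $\delta_i=1$ for $i\leq e$ and $\delta_i=qd_i$ for $i>e$, so that $\delta_i<qa$ for all $i$. We can write
$$p_i\circ\Psi=r^{\delta_i}Q_i(r,z).$$
For $i\leq e$ we have $Q_i=z_i$. For $i>e$, the function $Q_i(0,z)$ is the initial form of $p_i$ evaluated at $(0,\ldots,0,z_{e+1},\ldots,z_{n-1},1+z_n)$. By the choice of $y$, if $c_i=Q_i(0,0)$, then the $n$ functions $Q_i(0,z)-c_i$ are local coordinates at $z=0$.

We now pass to $X'=X\times\A^{n+1}$, with coordinates $\sigma,\eta_1,\ldots,\eta_n$ on the second factor. The map
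$$\Phi(r,z,\theta)=\big(\Psi(r,z),\ r,\ r(1+\theta_1),\ldots,r(1+\theta_n)\big)$$
is a chart over $(x,0)$, with log discrepancy
$$\nu=q(k_E+1)+e+n+1.$$
Consider the regular functions on $X'$ given by
$$f_0=\sum_{i=1}^n\big(\eta_i^{qa-\delta_i}-\sigma^{qa-\delta_i}\big)\big(p_i-c_i\sigma^{\delta_i}\big),\qquad f_1=\sigma^{qa}.$$
Both have order $\geq qa$ with respect to $\Phi$. We have $f_1^{[qa]}=1$ and
$$f_0^{[qa]}=\sum_{i=1}^n\big((1+\theta_i)^{qa-\delta_i}-1\big)\big(Q_i(0,z)-c_i\big).$$
Since $qa>\delta_i$, the $2n$ factors in this sum are local coordinates at the origin of $\C^{2n}$. Hence $f_0^{[qa]}$ has a nondegenerate critical point there, with critical value $0$, and the span of $f_0$ and $f_1$ is nodal of order $qa$.

The numbers
$$\frac{\nu}{qa}=\frac{k_E+1}{a}+\frac{e+n+1}{qa}$$
form a strictly decreasing convergent sequence, so they are not integers for $q\gg 0$. Since $\dim(X')=2n+1$, the values excluded in Corollary~\ref{cor_key} are integers. We may therefore apply the corollary to the pull-back $f'$ of $f$ to $X'$. Using Remark~\ref{rmk_basic}, we get
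$$\wa_x(f)\leq\wa_{(x,0)}(f')\leq\frac{k_E+1}{a}+\frac{e+n+1}{qa}.$$
We conclude by letting $q$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We first prove i). Choose generators for each $\fb_j$. Their products generate $\fb$ and give an embedding of the blow-up of $\fb$ in $X\times\P^N$. The normalization map is finite, so the image of $E$ in $C\times\P^N$ has dimension $n-1$, where $C$ is the center of $E$. The function field of this image is generated by the regular functions on $C$ and by the ratios of initial forms of those generators of $\fb$ that have order exactly $\ord_E(\fb)$. This order is positive. Hence the initial forms of these generators, together with the initial forms of degree $0$, generate a ring of transcendence degree $n$.

A generator of $\fb$ of order $\ord_E(\fb)$ is a product of generators of the $\fb_j$, of orders $\ord_E(\fb_j)<\ord_E(f)$. It follows that the initial forms of degree $<\ord_E(f)$ generate a ring of transcendence degree $n$, and Theorem~\ref{thm_initial} applies.

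For ii), let $x$ be the center of $E$ and let $a=\ord_E(f)$. If $\frac{k_E+1}{a}\geq\frac{n+1}{2}$, then the assertion follows from Theorem~\ref{thm_MP}ii). Otherwise, note that the span of the chosen generators of $\fb$ is non-defective along $E$. We conclude by Lemma~\ref{lem_chart} and Corollary~\ref{cor_key}.
\end{proof}

\section{Log resolutions that compute the minimal exponent}

\begin{proof}[Proof of Corollary~\ref{cor_resolution}]
The first assertion follows from (\ref{eq_MP}), Theorem~\ref{thm_main}, and the inequality $\wa(f)\leq\wa_x(f)$.

In case i), every exceptional divisor $E_i$ is a Rees divisor of the given product $\fb_1\cdots\fb_c$, and $a_i>0$. Near a general point of $E_i$, the function $f\circ\pi$ is the $a_i$-th power of a local analytic equation of $E_i$. The form $\pi^*(df)$ thus vanishes to order exactly $a_i-1$ along $E_i$. This gives
$$\ord_{E_i}(\fb_j)\leq\ord_{E_i}(J_f)\leq a_i-1\quad\text{for all}\quad j,$$
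and Theorem~\ref{thm_main}i) applies.

In case ii), put $G=\pi^*D-\widetilde D$ and $\fb=\pi_*\cO_Y(-G)$. Since $\cO_Y(-G)\simeq\cO_Y(\widetilde D)$ is $\pi$-very ample, we have $\fb\cdot\cO_Y=\cO_Y(-G)$, and $\pi$ is the blow-up of $\fb$. The given divisor $E_i$ is thus a Rees divisor of $\fb$, with $\ord_{E_i}(\fb)=a_i$, and $Z_{E_i}$ is the image of an embedding of $E_i$ by sections of $\cO_Y(\widetilde D)$. By assumption it is not covered by lines, hence it is not dual defective. We can therefore apply Theorem~\ref{thm_main}ii).
\end{proof}

The standard example in which (\ref{eq_MP}) is strict shows that the hypotheses in our results are needed.

\begin{eg}\label{eg_cone}
Let $f$ be a form of degree $d$ on $\A^n$, with an isolated singularity and $2\leq d<n$, so that $\wa(f)=\frac nd$. Blow up the origin, and then blow up the intersection of the exceptional divisor with the strict transform of $D$. The second exceptional divisor $E$ has
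$$\frac{k_E+1}{\ord_E(f)}=\frac{n+1}{d+1}<\frac nd.$$
It is a Rees divisor of $\fb=(f)+\fm_0^{d+1}$, and $\ord_E(\fb)=\ord_E(f)=d+1$. The variety $Z_E$ is a projective cone over a Veronese embedding of the hypersurface $\{f=0\}\subseteq\P^{n-1}$, so it is dual defective. The initial forms of degree $\leq d$ generate $\C[x_1,\ldots,x_n]/(f)$. Thus $n-1$ independent initial forms are not enough in Theorem~\ref{thm_initial}.
\end{eg}

Here is an example in which the minimal exponent is computed by a divisor that does not come from a weighted blow-up.

\begin{eg}\label{eg_det}
Let $F$ be a form of degree $d\geq 2$ in $n$ variables. Suppose that the singular locus $Z$ of $\{F=0\}\subseteq\P^{n-1}$ is smooth and irreducible, of codimension $r\geq 2$ in $\P^{n-1}$. Suppose also that near each point of $Z$, the hypersurface is defined in suitable analytic coordinates by $Q=y_1^2+\ldots+y_r^2$. Let $G$ be a form of degree $d+1$ whose divisor meets $Z$ transversally. We claim that
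$$\wa_0(F+G)=\min\left\{\frac nd,\ \frac{2n+r}{2d+2}\right\}.$$

Blow up the origin, with exceptional divisor $E_1$. Away from $Z\subseteq E_1$, the strict transform of $\{F+G=0\}$ meets $E_1$ transversally. Near $Z$, it has equation $Q+v\psi$, where $v$ defines $E_1$ and $\psi\vert_Z$ defines a smooth, possibly empty, divisor. Next blow up $Z$, with exceptional divisor $E_2$. Away from the strict transform of $E_1$, the new equation restricts on $E_2$ to the pull-back of $\psi\vert_Z$, so we have normal crossings there. Along $E_1\cap E_2$, the equation is $eQ'+v'\psi$, where $e$ and $v'$ define $E_2$ and $E_1$, and $Q'$ defines a smooth quadric in each fiber of $E_1\cap E_2\to Z$.

Finally, blow up $E_1\cap E_2$, with exceptional divisor $E_3$. In the two standard charts, the strict transform is defined by $Q'+(v'/e)\psi$ and by $(e/v')Q'+\psi$. It is smooth and transverse to all strata of $E_1+E_2+E_3$. We thus have a log resolution over a neighborhood of the origin, and the pairs $(k_i+1,a_i)$ are
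$$(n,d),\qquad(n+r,d+1),\qquad(2n+r,2d+2).$$
The inequality ``$\geq$'' in the claim follows from (\ref{eq_MP}).

Conversely, the bound by $\frac nd$ is Theorem~\ref{thm_MP}ii). Along $E_3$, a general linear form has order $2$, and the initial forms of degree $2$ generate the coordinate ring of the affine cone over $Z$, of dimension $n-r$. A general first order derivative of $F$ has order $2d-1$. Since the derivatives of $F$ generate the conormal bundle of $Z$, they provide $r$ more independent initial forms. All these orders are less than $2d+2$, so Theorem~\ref{thm_initial} applies to $E_3$ and proves the claim.

For instance, if $F$ is the determinant of a generic $3\times 3$ matrix and $G$ is a general quartic, then $(n,d,r)=(9,3,4)$ and $\wa_0(F+G)=\frac{11}{4}$.
\end{eg}

\section{Roots for very general members of a linear system}

\begin{proof}[Proof of Theorem~\ref{thm_roots}]
Let $x$ be the center of $E$, let $b=\ord_E(g)$, and choose a regular function $h$ with $\ord_E(h)=\ell$. Take the chart provided by Lemma~\ref{lem_chart} at a general point of $E$. Then $V$ is nodal of order $a$, and $g^{[b]}(0)\,h^{[\ell]}(0)\neq 0$. Proposition~\ref{prop_key} gives a nonempty subset $\Omega\subseteq V$, open in the classical topology, whose elements satisfy the conclusion of the theorem.

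Choose a countable subfield $k\subseteq\C$ over which $X$, $g$, and a basis of $V$ are defined. Let $V^\circ$ be the set of $f\in V$ whose coordinates in this basis are algebraically independent over $k$. It is the complement of a countable union of hypersurfaces, so it meets $\Omega$. Any two elements of $V^\circ$ are conjugate under an automorphism of $\C$ that fixes $k$. Such an automorphism carries the relations (\ref{eq_functional}) for one element to those for the other. The corresponding $b$-functions therefore have the same rational roots, and the conclusion holds for all $f\in V^\circ$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_powers}]
Let $V$ be the span of the products of $j$ of the given generators of $\fb$. For a Rees divisor $E$, put $a=j\cdot\ord_E(\fb)$. The linear system induced by $V$ maps $E$ onto the $j$-th Veronese image of $Z_E$. This variety has dimension $n-1\geq 1$ and contains no lines, so it is not dual defective. Since $\fb$ has finitely many Rees divisors, the assertion follows from Theorem~\ref{thm_roots} with $g=1$ and $\ell=m=0$.
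\end{proof}

\begin{rmk}
The corollary fails for $j=1$. Indeed, take $\fb$ as in Example~\ref{eg_cone}. A general linear combination of its generators is smooth away from the origin, where it has an ordinary singularity of multiplicity $d$. Its minimal exponent is therefore $\frac nd$. Since $1<\frac{n+1}{d+1}<\frac nd$, the number $-\frac{n+1}{d+1}$ is not a root of its $b$-function.
\end{rmk}

\end{document}
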